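\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{main*}{Main Theorem}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Curv}{\operatorname{Curv}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\title[A short counterexample to the Connectedness Lemma]
{A short counterexample to the Connectedness Lemma for Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nienhaus and Wulle recently showed that neither Wilking's Connectedness Lemma
nor its dual extends to Alexandrov spaces, even for totally convex subspaces.
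We give a simpler proof, using $3\times4$ matrices modulo $\Or(3)$. One pair of
spaces violates both statements over every coefficient ring. Its codimension is
two, the least possible for the dual statement.
\end{abstract}
\maketitle

\section{Introduction}

In positive curvature, a totally geodesic submanifold of small codimension
carries much of the topology of the surrounding manifold. The precise form of
this principle is due to Wilking.

\begin{theorem*}[Connectedness Lemma \cite{Wil03}]
If $N$ is a closed totally geodesic submanifold of codimension $k$ in a closed
positively curved manifold $M^n$, then $\pi_i(M,N)=0$ for $i\le n-2k+1$.
\end{theorem*}

In particular $H_i(M,N;R)$ vanishes in these degrees for every ring $R$.
Duality turns this into information on the complement, see
\cite[Corollary 2.1]{NW26a}.

\begin{theorem*}[Dual formulation]
Under the same hypotheses, $H_i(M\setminus N;R)=0$ for all $i\ge 2k-1$ and all
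$R$.
\end{theorem*}

Both conclusions make sense for singular spaces, where one need no longer imply
the other. Nienhaus and Wulle proved a Connectedness Lemma for orbifolds
\cite{NW26b}. For Alexandrov spaces, suspensions have long been known to violate
the standard formulation, and Wilking asked in 2007 whether the dual one
survives. The main theorem of \cite{NW26a} says that both fail, for all
coefficients, and even if $N$ is \emph{totally convex}, meaning that it contains
every minimizing geodesic between two of its points. We reprove that theorem in
the following form.

\begin{main*}
There are compact Alexandrov spaces $N^6\subset A^8$ with $\Curv\ge1$ and empty
boundary such that $N$ is totally convex in $A$ and, for every ring $R\neq0$,
\[
H_5(A,N;R)\ne0\qquad\text{and}\qquad H_3(A\setminus N;R)\ne0 .
\]
Since $n-2k+1=5$ and $2k-1=3$, both formulations of the Connectedness Lemma fail
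for this pair.
\end{main*}

The dual formulation holds in codimension one \cite[Lemma 2.2]{NW26a}, so $k=2$
is optimal. The dual counterexamples constructed in \cite{NW26a} have $k=3$; the
existence of examples with $k=2$ is stated there without proof.

As in \cite{NW26a}, our $A$ is a quotient of a sphere, $N$ is the image of a
great subsphere, and convexity is tested by maximizing an inner product over the
group. Nienhaus and Wulle keep the round metric and obtain total convexity from
their choice of group, a wreath product of the tetrahedral group $\Gamma$ with a
symmetric group. The work then lies in the complement: they retract it onto a
symmetric power of $\Sph^2/\Gamma$, identify $\Sph^2/\Gamma$ with $\CP^1$, and
identify the symmetric power with $\CP^m$. The standard formulation is treated
by a different example.

The observation behind this note is that, in the round quotient, it is enough
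for $N$ to contain \emph{one} minimizing geodesic between any two of its points.
Enlarging the metric slightly outside $N$ then disposes of all geodesics that
leave $N$. At the price of a metric that is not quite round and a group that is
not finite, we can thus use a space whose topology is plain from linear algebra:
$A\setminus N$ consists of quadratic forms on $\R^4$ with one-dimensional
kernel, and taking the kernel exhibits it as $\RP^3\times\R^5$.

The ingredients are known from other contexts. The round quotient is Kendall's
shape space of five points in $\R^3$ \cite{Ken84}, with mirror images
identified, and the cone over it carries the Bures--Wasserstein metric.
Thanwerdas and Pennec \cite{TP22} determined the minimizing geodesics of that
metric. Their results include the existence of one that does not raise the rank;
we prove this directly by the classical Procrustes argument \cite{Sch66}.
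Conformal changes have been used to make domains convex, for instance by Lierl
and Sturm \cite{LS17}.

Section~\ref{sec:prelim} recalls three general facts on orbit spaces.
Section~\ref{sec:counter} proves the Main Theorem and ends by extending the dual
counterexample to every codimension $k\ge2$. No result of \cite{NW26a} enters
the proofs.

\subsection*{AI disclosure}
The argument and the text of this note were produced by an AI system.

\section{Preliminaries}\label{sec:prelim}

Let a compact Lie group $G$ act isometrically on a closed connected Riemannian
manifold $M$ with $\sec\ge\kappa>0$, and give $M/G$ the distance between orbits.
The following facts are standard.
\begin{enumerate}
\item[(a)] $M/G$ is a compact Alexandrov space with $\Curv\ge\kappa$
\cite[Proposition 10.2.4]{BBI01}.
\item[(b)] Every minimizing geodesic in $M/G$ lifts to a geodesic of the same
length in $M$, starting at any prescribed point of the initial orbit
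\cite[Section 3]{AKLM03}.
\item[(c)] $M/G$ is stratified by orbit types. Its dimension is that of the
largest stratum, and its boundary is the closure of the union of the strata of
codimension one; see e.g.\ \cite[Section 1]{GKW24}.
\end{enumerate}

\section{Counterexamples}\label{sec:counter}

\subsection{The spaces}
Let $(\Sph^{11},g_0)$ be the round unit sphere in the space of real $3\times4$
matrices, with $\langle Y,X\rangle=\tr(YX^T)$. Let $\Or(3)$ act by left
multiplication, and put
\[
A=\Sph^{11}/\Or(3),\qquad N=\{[X]\in A\mid \operatorname{rank}X\le2\}.
\]
Thus $N$ is the image of the great sphere $\Sph^7$ of matrices whose last row
is zero. We give $A$ the quotient of the smooth invariant metric
\[
g=\bigl(1+\varepsilon\det(XX^T)\bigr)\,g_0 ,
\]
where $\varepsilon>0$ is so small that $\sec_g\ge\frac14$. Note that
$g\ge g_0$, with equality exactly at the matrices of rank at most $2$.

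\begin{lemma}\label{lem:convex}
$N$ is totally convex in $A$ and isometric to $(\Sph^7,g_0)/\Or(2)$.
\end{lemma}

\begin{proof}
Represent two distinct points of $N$ by $X,Y\in\Sph^7$. By the singular value
decomposition, after moving each of $X$ and $Y$ by an element of
$\Or(2)\subset\Or(3)$, we have $YX^T=\diag(a,b,0)$ with $a,b\ge0$. Then for all
$Q\in\Or(3)$
\[
\langle QY,X\rangle=aQ_{11}+bQ_{22}\le a+b=\langle Y,X\rangle .
\]
So the round distance $\ell$ from $X$ to $Y$ is also the round distance from $X$
to the orbit of $Y$, under $\Or(3)$ as well as under $\Or(2)$. The shortest
great circle arc from $X$ to $Y$ lies in $\Sph^7$, where $g=g_0$, hence
$d_A([X],[Y])\le\ell$.

Now take any minimizing geodesic from $[X]$ to $[Y]$ in $A$, and lift it by (b)
to a geodesic $c$ from $X$ to the orbit of $Y$. Its lengths satisfy
\[
\ell\le L_{g_0}(c)\le L_g(c)=d_A([X],[Y])\le\ell .
\]
Equality holds throughout. Therefore $g=g_0$ along $c$, which means that $c$
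projects into $N$. The equality $d_A([X],[Y])=\ell$ gives the isometry.
\end{proof}

The isotropy group of $X$ is the orthogonal group of the orthogonal complement
of its column space, so the strata of $A$ and of $N$ are given by the rank. The
stratum of rank $r$ is the free quotient of an open subset of $\Sph^{4r-1}$ by
$\Or(r)$, and has dimension $8,6,3$ for $r=3,2,1$. By (c), $\dim A=8$,
$\dim N=6$, and neither space has boundary. By (a), both have $\Curv\ge1$ once
all distances are halved.

The columns of $X$ are determined up to $\Or(3)$ by their Gram matrix $B=X^TX$.
By compactness, this identifies $A$ topologically with the set of positive
semidefinite $4\times4$ matrices of trace $1$ and rank at most $3$. Let $D$ be
the compact convex set of positive semidefinite $3\times3$ matrices of trace
$1$. It is a $5$-disc, whose interior $\mathring D$ consists of the definite
ones.

A matrix $B\in A\setminus N$ amounts to a line $\ker B=\R v$, with $|v|=1$,
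together with a positive definite form of trace $1$ on $v^\perp$. Viewing $\R^4$
as the quaternions, $v^\perp$ has the orthonormal basis $iv,jv,kv$. Let $F_v$ be
the $3\times4$ matrix with these rows. Since $F_{-v}=-F_v$, we get a
homeomorphism
\begin{equation}\label{eq:product}
A\setminus N\;\cong\;\RP^3\times\mathring D,\qquad
B\mapsto(\R v,\;F_vBF_v^T),
\end{equation}
with inverse $(\R v,P)\mapsto F_v^TPF_v$.

\subsection{The standard version}
The projection $A\setminus N\to\mathring D$ in \eqref{eq:product} is proper, as
$\RP^3$ is compact. It therefore extends to a continuous map
$(A,N)\to(D/\partial D,\ast)$. For a fixed $v$, precompose it with
$P\mapsto F_v^TPF_v$. The composite
\[
(D,\partial D)\longrightarrow(A,N)\longrightarrow(D/\partial D,\ast)
\]
is the quotient map, which is an isomorphism on homology. Hence
$H_5(D,\partial D;R)=R$ injects into $H_5(A,N;R)$. In particular, the inclusion
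$N\hookrightarrow A$ is not $5$-connected.

\subsection{The dual version}
By \eqref{eq:product},
\[
H_3(A\setminus N;R)=H_3(\RP^3;R)=R .
\]
This completes the proof of the Main Theorem. \qed

\medskip
Larger matrices show that in no codimension $k\ge2$ can the bound $2k-1$ be
repaired by another function of $k$.

\begin{Prop}
Let $k\ge2$ and $m\ge3$, with $m+k$ odd. There are compact Alexandrov spaces
$N\subset A$ with $\Curv\ge1$ and empty boundary such that $N$ is totally convex
of codimension $k$ and $H_{m(k-1)}(A\setminus N;R)=R$ for every $R$. Here
$m(k-1)\ge2k-1$.
\end{Prop}

\begin{proof}
Put $s=m+k-1$. Let $A$ be the unit sphere of $m\times s$ matrices modulo
$\Or(m)$, with $g$ given by the same formula, and let $N$ be the set of classes
of rank less than $m$. The proof of Lemma~\ref{lem:convex} applies with
$\Or(m-1)$ in place of $\Or(2)$ and $YX^T=\diag(a_1,\dots,a_{m-1},0)$. The
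stratum of rank $r$ has dimension $rs-1-\binom r2$. So $N$ has codimension $k$
in $A$, the next stratum has codimension $k+1$ in $N$, and neither space has
boundary.

Move each Gram matrix $B\in A\setminus N$ along a straight line to $\frac1m$
times the orthogonal projection onto its image. This is a deformation retraction
onto the Grassmannian of $m$-planes in $\R^s$, a closed connected manifold of
dimension $m(k-1)$ which is orientable because $s$ is even.
\end{proof}

\end{document}
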